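\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Chase}{Chase}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\title{Chaseable Constraints are Convex or Unions of Flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a set chasing problem, subsets of $\R^d$ arrive online, and a player must move into each of them while travelling as little as possible. Friedman and Linial (DCG 1993) asked how the geometry of the sets governs the competitive ratio. Convex sets are now well understood, but the general question has remained open.

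We answer it for requests of the form $Ax+b\in S$, where the affine map is arbitrary and $S$ comes from a fixed finite list of closed semialgebraic sets. The competitive ratio is finite in every dimension if and only if all sets on the list are convex, or all are finite unions of affine subspaces. In every other case even randomized algorithms fail, in a dimension exceeding that of one of the sets by one. The main step is a deterministic algorithm for unions of $k$ arbitrary affine subspaces of $\R^d$, with a ratio depending only on $k$ and $d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\F$ be a family of nonempty closed subsets of $\R^d$. In the problem of \emph{chasing} $\F$, an algorithm starts at a point $v_0$ and receives requests $F_1,F_2,\ldots\in\F$ one at a time. It serves $F_t$ by moving to a point $v_t\in F_t$, and pays the Euclidean length of the move. It is \emph{$\lambda$-competitive} if its expected cost on every fixed sequence is at most $\lambda\cdot\OPT$ plus a constant, where $\OPT$ is the least offline cost.

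These problems are metrical service systems. Friedman and Linial~\cite{FL93} proposed to explain their competitive ratios through the geometry of the requests, and took convex sets as the first case. Bansal, B\"ohm, Eli\'a\v{s}, Koumoutsos and Umboh~\cite{BBEKU18} gave a competitive algorithm for nested convex sets. They pointed to two larger goals: to understand which structure makes a metrical service system tractable, and to extend online linear programming~\cite{BN09} to more general constraints.

The convex case has since been settled. Bubeck, Lee, Li and Sellke~\cite{BLLS19} proved that the ratio is finite. It is $\Theta(d)$ in general~\cite{AGGT20,Sel20,Chr26} and $\Theta(\sqrt d)$ for nested requests~\cite{CLW26}. This paper asks what else can be chased.

\paragraph{Chasing Constraints.}
A linear inequality says that an affine function of $x$ lies in a half-line. Other types of constraint arise when the half-line is replaced by another set. Let $\Gamma$ be a collection of closed sets, each in a Euclidean space of its own. We write $\F_d(\Gamma)$ for the family of all nonempty sets
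\[
\{x\in\R^d : Ax+b\in S\},
\]
where $S\in\Gamma$, and $A$ and $b$ are arbitrary of matching size. A set is \emph{semialgebraic} if it is a finite Boolean combination of solution sets of polynomial inequalities. Semialgebraic sets $S$ describe linear, semidefinite, polynomial, binary, disjunctive, complementarity and sparsity constraints. We call a nonempty affine subspace a \emph{flat}.

\subsection{Connections and Related Work}

\paragraph{Nonconvex Requests.}
Sets of at most $k$ points can be chased in every metric space~\cite{FFKRRV98}. A single flat is convex, and algorithms for flats~\cite{ABNPSS16} preceded those for general convex sets. In the generalized $k$-server problem~\cite{KT04} with Euclidean factors, each request is a union of $k$ flats whose normal spaces are fixed and mutually orthogonal. That problem was solved for $k=2$ in~\cite{SS06}, and very recently for all $k$ in arbitrary metric spaces~\cite{GKa,GKb}. Our algorithm allows flats of arbitrary directions that change from one request to the next. It does not cover general metrics, and it does not use these results.

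\paragraph{Impossibility Results.}
Bubeck, Rabani and Sellke~\cite{BRS21} showed that two servers cannot chase convex sets in the plane. They did so by simulating unions of two intervals on a line. We show that this one obstruction accounts for every negative case of our classification. A different line of work restricts the number of distinct requests rather than their shape~\cite{BR20,GSU26}.

\paragraph{Dichotomies and Finiteness Principles.}
The form of our theorem follows the classification of constraint satisfaction problems by their allowed relations~\cite{Sch78}; see~\cite{BJO12} for semialgebraic relations. Our induction hypothesis is modelled on finiteness principles for Lipschitz selections of convex sets~\cite{FS18}, which deduce a global selection from selections on subsets of bounded size.

\subsection{Our Results}

The main result is a complete classification.

\begin{theorem}\label{thm:main}
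Let $\Gamma$ be a finite collection of closed semialgebraic sets. The following are equivalent.
\begin{enumerate}[(1)]
\item For every $d$, some deterministic algorithm is competitive for $\F_d(\Gamma)$.
\item For every $d$, some randomized algorithm is competitive for $\F_d(\Gamma)$.
\item Every set in $\Gamma$ is convex, or every set in $\Gamma$ is a finite union of flats.
\end{enumerate}
\end{theorem}

Convex sets admit a $d$-competitive deterministic algorithm~\cite{Sel20}, and the preimage of a flat under an affine map is a flat or empty. Hence Theorem~\ref{thm:main} follows from the next two theorems.

\begin{theorem}\label{thm:alg}
For all $d$ and $k$, there is a deterministic algorithm for chasing unions of at most $k$ flats in $\R^d$ whose cost is at most $f(d,k)\cdot\OPT$, where $f(d,k)$ depends only on $d$ and $k$.
\end{theorem}

\begin{theorem}\label{thm:lb}
Let $S\subseteq\R^n$ be a closed semialgebraic set that is not a finite union of flats. Let $S'$ be any closed set that is not convex, possibly $S$ itself. For $d\ge n+1$, no randomized algorithm is competitive for $\F_d(\{S,S'\})$.
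\end{theorem}

For example, binary constraints $a^\top x+b\in\{0,1\}$ can be chased together with all disjunctions of $k$ linear systems and all sparsity constraints on $k$ affine forms. They cannot be chased together with linear inequalities, even in the plane. Indeed, adding any one closed nonconvex constraint type to linear inequalities destroys competitiveness.

The algorithm is in Section~\ref{sec:alg}. As in~\cite{BBEKU18}, it guesses the optimum by doubling and recurses on axis-parallel hyperplanes. As in~\cite{BLLS19}, it zooms in when all cheap offline solutions are close together. The difficult case is that of a cheap solution far away, and there, as in~\cite{FFKRRV98}, we use the far solution to simplify the nearby problem. Far solutions that use the same flats can be combined affinely. We show that such a combination either gives a solution in a nearby hyperplane, or the far solutions form a \emph{ladder}. Ladders have bounded length, so the recursion ends.

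The pigeonhole principle makes solutions use the same flats only on a bounded number of requests at a time. We therefore compete against a stronger adversary, who only has to serve each small set of requests separately. This also yields an offline Helly-type theorem for unions of flats (Theorem~\ref{thm:bounded}).

Our bound on $f(d,k)$ is a tower of exponentials of height $O(d)$, and we make no claim about running time. We do not classify families in one fixed dimension, or arbitrary closed sets $S$.

\section{Preliminaries}\label{sec:prelim}

We write $\nm{\cdot}$ for the Euclidean norm and $B(x,r)$ for a closed ball. For $d\ge1$, put
\[
\eta=\frac1{4(d+2)},\qquad K=\frac3\eta,\qquad L=12K\sqrt d .
\]

\begin{definition}[Clocks and Paths]
Let $(F_t)_{t\in W}$ be requests indexed by a finite nonempty interval $W$ of integers. A \emph{clock} on $W$ is a nondecreasing real sequence $(\tau_t)_{t\in W}$. Its \emph{length} is its last term minus its first. A \emph{$\tau$-path} is a sequence of points $(y_t)_{t\in W}$ with
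\[
\nm{y_{t+1}-y_t}\le\tau_{t+1}-\tau_t .
\]
It \emph{serves} a set $Q\subseteq W$ if $y_t\in F_t$ for all $t\in Q$.
\end{definition}

Clocks and paths can be restricted to subintervals. A $\tau$-path is also a $(\tau+\tau')$-path for every clock $\tau'$.

\begin{definition}[Ladders]
Paths $z^1,\ldots,z^j$ form a \emph{$\kappa$-ladder over a ball $B$} if, for each $l\le j$, there is a set $\Phi_l$ of at most $\kappa$ affine functions on $\R^d$ such that:
\begin{enumerate}[(L1)]
\item every $\varphi\in\Phi_l$ is within $\eta$ of $1$ on $B$ and at all points of $z^{l+1},\ldots,z^j$;
\item for every $i\le l$, some $\varphi\in\Phi_l$ is within $\eta$ of $0$ at all points of $z^i$.
\end{enumerate}
The ladder \emph{serves} $Q$ if each of its paths does.
\end{definition}

The paths of a ladder avoid $B$, and a ladder remains one when restricted to a subinterval. The next fact is a version of the familiar observation that linear equations do not have the order property of model theory.

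\begin{prop}[Ladders are short]\label{prop:ladder}
A $\kappa$-ladder in $\R^d$ has fewer than $(2\kappa)^{d+1}$ paths.
\end{prop}

\begin{proof}
Suppose $j\ge(2\kappa)^{d+1}$. Let $u_0$ be the center of $B$ and let $J_1=\{1,\ldots,j\}$. For $a=1,\ldots,d+1$, proceed as follows. Put $l=\max J_a$. By (L2), some $\varphi_a\in\Phi_l$ is within $\eta$ of $0$ on $z^i$ for all $i$ in a set $I_a\subseteq J_a$ of size at least $|J_a|/\kappa$. Let $i_a=\max I_a$, let $u_a$ be the first point of $z^{i_a}$, and put $J_{a+1}=I_a\setminus\{i_a\}$. Inductively $|J_a|\ge(2\kappa)^{d+2-a}$, so all these choices are possible.

For $b\ge a$ we have $i_b\in I_a$, so $\varphi_a(u_b)$ is within $\eta$ of $0$. For $1\le b<a$ we have $i_b>\max J_a$, so $\varphi_a(u_b)$ is within $\eta$ of $1$ by (L1). The same holds for $b=0$.

Put $\varphi_0=0$ and $\varphi_{d+2}=1$. The matrix with entries $(\varphi_{a+1}-\varphi_a)(u_b)$, for $0\le a,b\le d+1$, is then entrywise within $2\eta$ of the identity. It is nonsingular because $2\eta(d+2)<1$. This gives $d+2$ linearly independent affine functions on $\R^d$, which is impossible.
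\end{proof}

The second fact says that far paths can either be separated from a point, or be combined into a path in a hyperplane through it.

\begin{prop}[Separation or slicing]\label{prop:slice}
Let $\tau$ be a clock of length at most $\rho$, where $\rho>0$. Let $(z^i)_{i\in I}$ be a finite nonempty family of $\tau$-paths, each starting at distance at least $L\rho$ from a point $c$. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item Some affine function is within $\eta$ of $1$ on $B(c,3\rho)$, and within $\eta$ of $0$ at all points of all the paths.
\item Some $L\tau$-path $u$ starts in $B(c,L\rho)$, lies in one axis-parallel hyperplane through $c$, and has $u_t$ in the affine hull of $\{z^i_t:i\in I\}$ for every $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Normalize so that $c=0$, $\rho=1$ and the first index is $1$. Consider the compact symmetric convex set
\[
G=\Big\{\sum_i a_i(z^i_1,1)+(w,0)\ :\ \sum_i|a_i|\le K,\ \nm w\le K\Big\}\subseteq\R^{d}\times\R .
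\]

Suppose first that $(0,1)\notin G$. Then some linear functional equals $1$ at $(0,1)$ and is less than $1$ on $G$. In other words, there is an affine function $\varphi(y)=1+\langle\xi,y\rangle$ with
\[
K\max_i|\varphi(z^i_1)|+K\nm\xi<1 .
\]
Hence $|\varphi-1|\le3/K=\eta$ on $B(0,3)$, and $|\varphi(z^i_t)|\le|\varphi(z^i_1)|+\nm\xi\le\eta$. This is (a).

Now suppose that $(0,1)\in G$. Then there are coefficients with $\sum a_i=1$ and $\sum|a_i|\le K$ such that $y_t=\sum a_iz^i_t$ satisfies $\nm{y_1}\le K$. This $y$ is a $K\tau$-path, so $\nm{y_t}\le2K$ for all $t$.

Fix any $i\in I$ and put $D_t=z^i_t-y_t$. Then $D$ is a $2K\tau$-path, and $\mu:=\nm{D_1}/\sqrt d\ge4K$. Choose a coordinate $h$ with $|D_1(h)|\ge\mu$. Since $\nm{D_t-D_1}\le2K\le\mu/2$, we have
\[
|D_t(h)|\ge\mu/2\ge2K,\qquad \nm{D_t}\le\tfrac32\mu\sqrt d .
\]
Thus $E_t=D_t/D_t(h)$ satisfies $1+\nm{E_t}\le4\sqrt d$. Write $\partial$ for the increment from $t$ to $t+1$. The identity
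\[
\partial E=\frac{\partial D-\partial D(h)\,E_t}{D_{t+1}(h)}
\]
gives $\nm{\partial E}\le4\sqrt d\,\partial\tau$.

Define $u_t=y_t-y_t(h)E_t$. This point is on the line through $y_t$ and $z^i_t$, and $u_t(h)=0$. Moreover, $\nm{u_1}\le4K\sqrt d\le L$ and
\[
\nm{\partial u}\le(1+\nm{E_{t+1}})\nm{\partial y}+\nm{y_t}\,\nm{\partial E}
\le(4K\sqrt d+8K\sqrt d)\,\partial\tau=L\,\partial\tau .
\]
This is (b).
\end{proof}

\section{Algorithm}\label{sec:alg}

This section proves Theorem~\ref{thm:alg}. Fix $k$. Requests are unions of at most $k$ flats, and we allow the empty request because it can arise in the recursion.

A \emph{procedure with budget $b$} is a deterministic online algorithm that never travels more than $b$ in total, but may \emph{give up} instead of serving a request. Once it gives up, it stops for good. It \emph{completes} a sequence if it serves all of it.

To \emph{follow} a list of procedures run on the same requests means to imitate the first one that has not given up. Suppose the $i$th procedure starts within $\delta_i$ of a point $p$ and has budget $b_i$. By routing every switch through $p$, we can follow the list, starting and ending at $p$, at a cost of at most
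\begin{equation}\label{eq:follow}
\sum_i2(\delta_i+b_i),
\end{equation}
where the sum is over the procedures used.

\begin{definition}[Locally Feasible Instances]
A request sequence is \emph{$(q,r)$-feasible from $x$} if it has a clock $\tau$ of length at most $r$ such that every set of at most $q$ indices is served by a $\tau$-path starting in $B(x,r)$.
\end{definition}

Different sets of indices may be served by different paths. Only the clock is common to them, and it is not known to the algorithm.

\begin{lemma}[Reduction to Bounded Chasing]\label{lem:reduction}
Suppose that for every $r>0$ there is a procedure, starting at $v_0$ with budget $gr$, that completes all sequences which are $(q,r)$-feasible from $v_0$. Then there is an algorithm of cost at most $8g\cdot\OPT$.
\end{lemma}

\begin{proof}
Stay at $v_0$ while the optimum is zero, and let $r_0$ be its first positive value. Run the procedures for $r_i=2^ir_0$, $i\ge0$, from the beginning of the sequence, and follow them.

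An optimal solution, with its cumulative length as the clock, shows that the sequence is $(q,r)$-feasible from $v_0$ for every $r\ge\OPT$. Hence the last procedure used has $r_i\le2\OPT$. By~\eqref{eq:follow}, the cost is at most $4gr_i\le8g\cdot\OPT$.
\end{proof}

\subsection{Bounded Chasing Algorithm}

By Lemma~\ref{lem:reduction}, the following theorem gives Theorem~\ref{thm:alg} with $f(d,k)=8g(d)$.

\begin{theorem}[Bounded Chasing]\label{thm:bounded}
There are numbers $q(d)\ge1$ and $g(d)$, depending only on $d$ and $k$, with the following property. For all $x\in\R^d$ and $r>0$, there is a procedure $\Chase_d(x,r)$, starting at $x$ with budget $g(d)r$, that completes every sequence which is $(q(d),r)$-feasible from $x$. In particular, every such sequence has a solution from $x$ of cost at most $g(d)r$.
\end{theorem}

We use induction on $d$. For $d=0$, take $q(0)=1$ and $g(0)=0$, and give up only on an empty request. Now let $d\ge1$, and put
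\[
m=d\,q(d-1),\qquad\kappa=k^m,\qquad N=(2\kappa)^{d+1},\qquad\nu=\lceil(1+64L)^d\rceil .
\]
From here on, a ladder means a $\kappa$-ladder. Set $q_N=1$ and $g_N=0$. For $j=N-1,\ldots,0$, set
\[
q_j=(\nu+1)(q_{j+1}+m),\qquad
g_j=3600L(d+1)\nu\,\big(1+g_{j+1}+g(d-1)\big).
\]

A sequence satisfies the \emph{level-$j$ promise at $(x,r)$} if it has a clock $\tau$ of length at most $r$ such that every set $Q$ of at most $q_j$ indices
\begin{enumerate}[(P1)]
\item is served by a $\tau$-path starting in $B(x,r)$, and
\item is served by a ladder of $j$ $\tau$-paths over $B(x,3r)$.
\end{enumerate}
By downward induction on $j$, we construct a procedure $\Chase_d^j(x,r)$ that starts at $x$, has budget $g_jr$, and completes every sequence satisfying this promise.

No nonempty sequence satisfies the level-$N$ promise, by Proposition~\ref{prop:ladder}. So $\Chase_d^N$ can give up at once. At level $0$, condition (P2) is vacuous. Hence $\Chase_d=\Chase_d^0$ proves Theorem~\ref{thm:bounded}, with $q(d)=q_0$ and $g(d)=g_0$. It remains to construct level $j$ from level $j+1$. Write $q^*=q_{j+1}+m$.

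\paragraph{Algorithm.}
The procedure $\Chase_d^j(x,r)$ maintains a center $p\in B(x,2r)$ and a scale $s>0$. Initially $(p,s)=(x,r)$. It works in phases, each of which begins at $p$ with the first unserved request. It gives up only if a request is empty or the next move would exceed its budget.

\paragraph{Description of a phase.}
Let $F_a$ be the first unserved request.

\medskip\noindent\textbf{Opening Step.}
Replace $s$ by $\max\{s,\dist(p,F_a)\}$. Serve $F_a$ at a nearest point to $p$, and return to $p$. The value of $s$ is now the \emph{scale of the phase}.

Put $\rho=s/(32L)$. Let $\net$ be a maximal subset of $B(p,s)\cap B(x,2r)$ whose points are more than $\rho$ apart. Every point of this intersection is within $\rho$ of $\net$, and comparing volumes gives $|\net|\le\nu$.

\medskip\noindent\textbf{Helper Steps.}
For each $c\in\net$, start the following $d+1$ \emph{helpers} at index $a$:
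\begin{itemize}
\item the procedure $\Chase_d^{j+1}(c,\rho)$, on the requests $F_a,F_{a+1},\ldots$;
\item for each axis-parallel hyperplane $H$ through $c$, the procedure $\Chase_{d-1}(c,L\rho)$ inside $H$, on the requests $F_a\cap H,F_{a+1}\cap H,\ldots$.
\end{itemize}
Serve $F_{a+1},F_{a+2},\ldots$ by following the helpers. Let $b>a$ be the first index by which all of them have given up. Return to $p$, leaving $F_b$ for the next phase. The \emph{window} of the phase is $W=\{a,\ldots,b\}$. No helper completes its sequence on $W$.

\medskip\noindent\textbf{Recentering Step.}
Call $c\in\net$ \emph{viable} if there is a clock $\tau'$ on $W$, of length at most $\rho/2$, such that every $Q\subseteq W$ with $|Q|\le q^*$ is served by a $\tau'$-path starting in $B(c,\rho)$. This depends only on requests already seen.

If some $c$ is viable, \emph{zoom in}: choose one, move to it, and replace $(p,s)$ by $(c,s/2)$. Otherwise \emph{zoom out}: replace $(p,s)$ by $(p,2s)$.

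\paragraph{Analysis.}
Fix a sequence that satisfies the level-$j$ promise at $(x,r)$, with clock $\tau$. By (P1), no request is empty. We ignore the budget and show that the procedure travels at most $g_jr$. It follows that it never gives up.

Call a $\tau$-path on the whole sequence \emph{admissible} if it starts in $B(x,r)$. Admissible paths stay in $B(x,2r)$. For a finished phase, put $\Delta=\tau_b-\tau_a$, and call the phase \emph{quiet} if $\Delta\le\rho/2$. The first claim says that in a quiet phase the recentering step is correct.

\begin{claim}[Quiet phases]\label{clm:quiet}
Consider a quiet phase.
\begin{enumerate}[(i)]
\item If no point is viable, there is a set of at most $\nu q^*$ indices such that every admissible path $y$ serving it has $\nm{y_a-p}>s$.
\item If $c$ is viable, there is a set of at most $q^*$ indices such that every admissible path $y$ serving it has $\nm{y_a-c}\le s/8$.
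\end{enumerate}
\end{claim}

\begin{proof}
(i) The restriction of $\tau$ to $W$ has length at most $\rho/2$. So for each $c\in\net$ there is a set $Q_c\subseteq W$, of size at most $q^*$, that is served by no $\tau$-path $y$ with $y_a\in B(c,\rho)$. An admissible path serving $\bigcup_cQ_c$ has $y_a\in B(x,2r)$, and $y_a$ is farther than $\rho$ from $\net$. Hence $y_a\notin B(p,s)$.

(ii) Suppose there is no such set. Then every $Q\subseteq W$ with $|Q|\le q^*$ is served by an admissible path $y$ with
\[
\nm{y_a-c}>s/8=4L\rho .
\]
Call such a path \emph{far}. Both $y_a$ and $c$ lie in $B(x,2r)$, so $L\rho<r$. It follows that $B(c,3\rho)\subseteq B(x,3r)$. It also follows that the paths of any ladder over $B(x,3r)$ stay farther than $L\rho$ from $c$.

Let $\tau'$ be a clock showing that $c$ is viable, and put $\tau''=\tau+\tau'$ on $W$. This clock has length at most $\rho$.

For each axis-parallel hyperplane $H$ through $c$, the helper in $H$ gave up. By induction on $d$, the sequence $(F_t\cap H)_{t\in W}$ is not $(q(d-1),L\rho)$-feasible from $c$ in $H$. In particular, there is a set $Q_H\subseteq W$ of at most $q(d-1)$ indices that is served by no $L\tau''$-path in $H$ starting in $B(c,L\rho)$. Let $Q_0$ be the union of these $d$ sets, so that $|Q_0|\le m$.

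We show that $(F_t)_{t\in W}$ satisfies the level-$(j+1)$ promise at $(c,\rho)$, with clock $\tau''$. This is a contradiction, because the helper $\Chase_d^{j+1}(c,\rho)$ gave up.

Let $Q\subseteq W$ have size at most $q_{j+1}$. Condition (P1) holds by the choice of $\tau'$. For (P2), note that $|Q\cup Q_0|\le q^*\le q_j$. So we can choose a ladder $z^1,\ldots,z^j$ of $\tau$-paths over $B(x,3r)$ and a far path $z^{j+1}$, all serving $Q\cup Q_0$. Restrict them to $W$. They are $\tau''$-paths starting at distance at least $L\rho$ from $c$.

For each $t\in Q_0$, fix a list of at most $k$ flats whose union is $F_t$. Assign to each $z^i$ a flat on the list that contains $z^i_t$. Group together the paths that receive the same flat for every $t\in Q_0$. There are at most $k^m=\kappa$ groups.

Apply Proposition~\ref{prop:slice} to each group. In case (b), the point $u_t$ would lie in the common flat of the group for every $t\in Q_0$. Then $u$ would serve $Q_0\supseteq Q_H$, where $H$ is the hyperplane containing $u$, contrary to the choice of $Q_H$. So case (a) holds for every group. Let $\Phi_{j+1}$ consist of the resulting functions.

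The functions in the old sets $\Phi_1,\ldots,\Phi_j$ are within $\eta$ of $1$ on $B(x,3r)$. This ball contains both $z^{j+1}$ and $B(c,3\rho)$. Therefore $z^1,\ldots,z^{j+1}$ is a ladder over $B(c,3\rho)$, and it serves $Q$. This proves (P2).
\end{proof}

\begin{claim}[Scales]\label{clm:scales}
The scales of all phases sum to at most $720Lr$.
\end{claim}

\begin{proof}
For the analysis, we maintain a set $A$ of at most $q^*$ indices and a number $e$, with the following invariant. At the start of a phase with first index $a$,
\[
\text{every admissible path $y$ serving $A$ has }\nm{y_a-p}\le e .
\]
Initially $A=\emptyset$ and $e=r$. We use the potential
\[
\Psi=\max\{s,\ 4e-s\},
\]
whose initial value is $3r$.

By (P1), some admissible path serves $A\cup\{a\}$, so $\dist(p,F_a)\le e$. If the opening step increases $s$, the new value is therefore at most $e$, and $\Psi$ does not increase.

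Now let $s$ and $\Psi$ be the values after the opening step of a finished phase. Primes denote the values at the start of the next phase, whose first index is $b$. There are three cases.
\begin{itemize}
\item \emph{The phase is quiet and zooms in.} Let $A'$ be the set from Claim~\ref{clm:quiet}(ii). Since $\Delta\le s/8$, we can take $e'=s/4$. Then $\Psi'=s/2\le\Psi-s/2$.

\item \emph{The phase is quiet and zooms out.} Since $q_j=(\nu+1)q^*$, one admissible path serves both $A$ and the set from Claim~\ref{clm:quiet}(i). Hence $e>s$ and $\Psi=4e-s$. Keep $A$, and take $e'=e+\Delta$. Then $\Psi'=4e'-2s=\Psi-s+4\Delta$.

\item \emph{The phase is not quiet.} Then $s<64L\Delta$. The center moves by at most $s$, so we can keep $A$ and take $e'=e+\Delta+s$. As $|s'-s|\le s$, we get $\Psi'\le\Psi+4\Delta+5s$.
\end{itemize}
In each case,
\[
\Psi'+s/2\le\Psi+356L\Delta .
\]
Consecutive windows share only an endpoint, so the values of $\Delta$ sum to at most $r$. The final, unfinished phase has $s\le\Psi$. Summing over phases gives $\sum s/2\le3r+356Lr\le360Lr$.
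\end{proof}

\begin{claim}[Cost]\label{clm:cost}
The procedure travels at most $g_jr$.
\end{claim}

\begin{proof}
In a phase of scale $s$, the opening step costs at most $2s$ and recentering costs at most $s$. There are at most $(d+1)\nu$ helpers. Each starts within $s$ of $p$ and has budget at most $(g_{j+1}+g(d-1))s$. By~\eqref{eq:follow}, the whole phase costs at most
\[
5(d+1)\nu\,\big(1+g_{j+1}+g(d-1)\big)\,s .
\]
The result follows from Claim~\ref{clm:scales} and the definition of $g_j$.
\end{proof}

This completes both inductions, and proves Theorems~\ref{thm:bounded} and~\ref{thm:alg}. Each dimension adds a bounded number of exponentials to the recurrences. So $f(d,k)$ is at most a tower of height $O(d)$ with $k$ at the top.

\section{Lower Bounds for All Other Constraints}\label{sec:lb}

This section proves Theorem~\ref{thm:lb}. We use the following result, which Bubeck, Rabani and Sellke derive from the randomized $k$-server lower bound of~\cite{KRR94}.

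\begin{prop}[{\cite[Lemma 2.3]{BRS21}}]\label{prop:intervals}
No randomized algorithm is competitive for chasing the sets $I\cup J$, where $I,J\subseteq[0,1]$ are closed intervals.
\end{prop}

We show that $S$ can simulate half-planes, and that $S'$ can then split a polygon into two intervals. The first step is to find a place where $S$ is one-sided.

\begin{lemma}\label{lem:onesided}
Let $S\subseteq\R^n$ be closed and semialgebraic, and not a finite union of flats. There are an integer $0\le n'\le n-1$, an affine map $\alpha\colon\R\times\R^{n'}\to\R^n$, a neighborhood $U$ of the origin, and a constant $C$, such that $X=U\cap\alpha^{-1}(S)$ has the following properties.
\begin{enumerate}[(i)]
\item Every $(u,w)\in X$ satisfies $u\ge0$ and $\nm w\le C\sqrt u$.
\item Every sufficiently small $u\ge0$ is the first coordinate of a point of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
A semialgebraic set has a finite partition into connected smooth submanifolds, called strata, such that a stratum meeting the closure of another lies in that closure and has smaller dimension~\cite[Section 9.1]{BCR98}. Consider the strata of $S$ that lie in the closure of no other. They are open in $S$, and their union is dense in $S$.

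Suppose that each of them is a relatively open subset of a flat. Then $S$ is contained in the union of these flats, so one of the flats is not contained in $S$. Take a line through a point of the corresponding stratum and a point of that flat outside $S$. This line meets $S$ in finitely many points and closed intervals. The intersection contains a nondegenerate interval and is not the whole line. Near a finite endpoint of a maximal such interval, it coincides with a half-line. Parametrizing the line from that endpoint proves the lemma with $n'=0$.

Otherwise, one of these strata has nonzero second fundamental form at some point $o$. Near $o$, the set $S$ is the graph of a smooth map $\gamma$ from the tangent space to the normal space, with $\gamma(0)=0$ and $D\gamma(0)=0$. Moreover, $D^2\gamma(0)[v,v]\ne0$ for some tangent vector $v$. Choose linear coordinates $(u,w')$ on the normal space in which
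\[
\gamma(tv)=\big(t^2+O(t^3),\ O(t^2)\big).
\]
Put $w=(t,w')$ and $\alpha(u,w)=o+tv+(u,w')$. Here $n'$ is the codimension of the stratum, so $n'\le n-1$. Near the origin, $\alpha^{-1}(S)$ is a curve on which $u=t^2+O(t^3)$ and $\nm w=O(|t|)$. This gives (i) and (ii).
\end{proof}

We now work in $\R^2\times\R^{n'}$, whose dimension $d_0$ is at most $n+1$, and put $\F=\F_{d_0}(\{S,S'\})$. It suffices to treat this dimension. Indeed, cylinders over requests are again requests, so an algorithm in a higher dimension projects to one for $\F$. By translation, we may start at the origin. We identify $\R^2$ with $\R^2\times\{0\}$, and $\R$ with its first axis.

The next definition makes the simulation precise. A \emph{walk} is a finite sequence of points. It serves a request sequence if it visits the requests in order.

\begin{definition}[Enforceable Sets]
A nonempty closed set $G$ is \emph{enforceable} if for all $\varepsilon,R>0$ there is a finite nonempty sequence $\sigma$ of requests from $\F$ such that:
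\begin{enumerate}[(E1)]
\item every walk in $B(0,R)$ that has length at most $R$ and serves $\sigma$ contains a point within $\varepsilon$ of $G$;
\item every point of $G\cap B(0,R)$ is the start and end of a walk of length at most $\varepsilon$ that serves $\sigma$.
\end{enumerate}
\end{definition}

Every member of $\F$ is enforceable. Say that $G$ is a \emph{limit} of a family of sets if, for all $\varepsilon,R>0$, the family has a member $G'$ with
\[
G\cap B(0,R)\subseteq G'+B(0,\varepsilon),\qquad
G'\cap B(0,R)\subseteq G+B(0,\varepsilon).
\]
Intersections can be simulated by repeating requests, as in~\cite{BBEKU18,BRS21}.

\begin{lemma}\label{lem:closure}
Nonempty finite intersections of enforceable sets are enforceable. So are nonempty closed limits of enforceable sets.
\end{lemma}

\begin{proof}
Fix $R$ and $\varepsilon\le1$. For a limit $G$, choose $G'$ with parameters $(\varepsilon/4,R+1)$, and take the sequence for $G'$ with parameters $(\varepsilon/2,R+1)$. Both conditions for $G$ follow from the triangle inequality.

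Now let $G=G_1\cap G_2$. By compactness, there is $0<\delta\le\varepsilon$ such that every point of $B(0,R)$ within $\delta$ of both $G_1$ and $G_2$ is within $\varepsilon$ of $G$. Take an integer $M\ge2R/\delta$, and let $\sigma_i$ be the sequence for $G_i$ with parameters $(\delta/(2M),R)$. Let $\sigma$ consist of $M$ copies of $\sigma_1\sigma_2$.

Condition (E2) follows by concatenating $2M$ closed walks. A walk as in (E1) spends at most $\delta/2$ on one of the copies. That part of the walk comes within $\delta/2$ of each $G_i$. So it contains a point within $\delta$ of both, which proves (E1).
\end{proof}

\begin{lemma}\label{lem:two}
For all closed intervals $I,J\subseteq[0,1]$, the set $I\cup J$ is enforceable.
\end{lemma}

\begin{proof}
Let $\ell$ be a nonconstant affine function on $\R^2$. For $\delta>0$, consider the request
\[
G_\delta=\big\{(y,w)\in\R^2\times\R^{n'}:\ \alpha\big(\delta\ell(y),\,\delta^{1/4}w\big)\in S\big\}.
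\]
Fix $R$, and let $\delta$ be small enough. For $(y,w)\in B(0,R)$, the argument of $\alpha$ lies in $U$. By Lemma~\ref{lem:onesided}(i), every point of $G_\delta\cap B(0,R)$ therefore satisfies
\[
\ell(y)\ge0,\qquad\nm w\le C\delta^{1/4}\sqrt{\ell(y)} .
\]
Conversely, by part (ii), every $y$ with $\nm y\le R$ and $\ell(y)\ge0$ occurs in a point of $G_\delta$ obeying this bound on $w$. Hence the half-plane $\{y\in\R^2:\ell(y)\ge0\}$ is a limit of the sets $G_\delta$. By Lemma~\ref{lem:closure}, all half-planes in $\R^2$ are enforceable. So are all convex polygons, including degenerate ones.

Since $S'$ is closed and not convex, it contains two distinct points such that the open segment between them misses $S'$. Parametrize their line by an affine map $\beta$ with $\beta(0),\beta(1)\in S'$ and $\beta(t)\notin S'$ for $0<t<1$.

For $\theta>0$, consider the convex hull of $(I\times\{0\})\cup(J\times\{\theta\})$ in $\R^2$. Intersect it with the request $\{(y,w):\beta(y_2/\theta)\in S'\}$, where $y_2$ is the second coordinate of $y$. The result is exactly $(I\times\{0\})\cup(J\times\{\theta\})$, so this set is enforceable. Its limit as $\theta\to0$ is $I\cup J$.
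\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Suppose that a randomized algorithm $\mathcal A$ for $\F$ has expected cost at most $\lambda\OPT+c_0$, where $\lambda,c_0\ge0$. We use it to chase a sequence $G_1,G_2,\ldots$ of unions of two intervals in $[0,1]$, starting at $0$.

On receiving $G_t$, give $\mathcal A$ a sequence $\sigma_t$ that enforces $G_t$ with parameters
\[
\varepsilon_t=2^{-t},\qquad R_t=2^t\big(\lambda(t+1)+c_0+1\big).
\]
This exists by Lemma~\ref{lem:two}, and does not depend on the random choices of $\mathcal A$. Let $\OPT_t\le t$ be the optimum for $G_1,\ldots,G_t$. By (E2), the optimum for $\sigma_1\cdots\sigma_t$ is at most $\OPT_t+1$.

Call step $t$ \emph{bad} if the total cost of $\mathcal A$ through $\sigma_t$ exceeds $R_t$. By Markov's inequality, this has probability at most $2^{-t}$. At a bad step, move to any point of $G_t$. At any other step, (E1) provides a position of $\mathcal A$ during $\sigma_t$ within $2^{-t}$ of $G_t$. Mark that position, and move to a point of $G_t$ nearest to it. Regard the origin as the marked position of step $0$, which is not bad.

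Step $t$ costs at most $1$ if step $t$ or step $t-1$ is bad. Otherwise it costs at most the distance that $\mathcal A$ travels between the two marked positions, plus $3\cdot2^{-t}$. The expected cost of the first $T$ steps is therefore at most
\[
\lambda(\OPT_T+1)+c_0+5 .
\]
This contradicts Proposition~\ref{prop:intervals}.
\end{proof}

\end{document}
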